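# Absence of permanent localization in a disorder-free atomic mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave can be trapped forever by static disorder. Whether a gas of heavy but mobile atoms can trap lighter ones in the same way is a basic question about disorder-free localization. A recent experiment on a resonant ⁶Li–⁵³Cr mixture found subdiffusion and an immobile fraction of the lithium cloud, and interpreted the latter with a model of one atom among frozen scatterers. Here we determine the long-time fate of both features with the quantum motion and recoil of every atom retained. For a radially confined mixture with any number of light atoms, we prove that the localized fraction decays at least as a power of time and that subdiffusion cannot persist. In an unconfined three-dimensional gas, we prove that a single light atom has no localized fraction, and that for a cloud of any number of atoms subdiffusion and a localized fraction cannot both persist. The results hold at every finite mass ratio, positive temperature and resonance detuning. They follow from Galilean invariance and from a bound on how much the light atoms can learn about the drift velocity of the gas.

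---

Anderson localization relies on interference in a medium that does not move [1]. Mixtures of light and heavy particles have been proposed as translation-invariant systems that generate such a medium by themselves [2,3]. For lattice models, there are arguments that the resulting localization is unstable [4]. Moving scatterers are also known to suppress interference, through diagrammatic and self-consistent theories [5] and simulations with prescribed trajectories [6]. Proofs of quantum diffusion in a thermal medium have been obtained for weakly coupled lattice particles [7]. None of these settles the case of a closed, resonantly interacting mixture in the continuum.

Finelli *et al.* [8] recently released about $10^4$ Li atoms into a thermal Cr gas in an elongated trap. On resonance the mean-square size grew as $t^\alpha$, with $\alpha$ as low as 0.3, and up to 40% of the cloud showed no motion for 30 ms. They reproduced this fraction with a Lorentz gas of immobile scatterers, which has a band of localized states [9]. Chromium motion entered through a fitted coherence length. The problem in which both species are dynamical was left open.

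Here we treat that problem without perturbative or adiabatic approximations. The Cr atoms (field $\psi$, mass $M$) form an infinite ideal Fermi gas at temperature $T>0$. There are $N$ Li atoms, each either free (field $c$, mass $m$) or bound in a closed-channel molecule (field $d$, mass $m+M$). The two channels are coupled by

$$
W=g\int d^3r\,d^3\xi\; w(\boldsymbol\xi)\,d^\dagger(\mathbf r+\eta\boldsymbol\xi)\,c(\mathbf r+\boldsymbol\xi)\,\psi(\mathbf r)+\text{h.c.},\qquad \eta=\frac{m}{m+M}. \tag{1}
$$

The form factor $w\ge0$ is smooth, has unit integral and vanishes beyond a range $r_0$. The molecule is created at the center of mass of the pair, so $W$ is Galilean invariant. For $r_0\to0$ one recovers the narrow resonance of Ref. [8], with $R^*=\pi\hbar^4/(m_{\rm red}^2g^2)$.

We consider two geometries. In the *waveguide*, all particles are harmonically confined along $y,z$ and are free along $x$. This is the trap of Ref. [8] without its weak axial curvature. In the *bulk* there is no trap. Unless stated otherwise, the coupling is switched on at $t=0$, with Cr thermal and Li in any state of finite mean-square size and finite mean-square energy.

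Let $\rho_t(x)$ be the axial density of Li, free or bound, normalized to one. Let $\ell^2(t)$ be the largest value reached up to time $t$ by $\langle x^2\rangle$ in the waveguide, or by $\langle r^2\rangle$ in the bulk. Both measures of the localized fraction used in Ref. [8] are controlled by the peak density:

- The overlap $\int\rho_t\rho_0\big/\int\rho_0^2$ is at most $\max\rho_t\big/\int\rho_0^2$.
- An exponential component $\propto e^{-|x|/2\sigma_E}$ has weight at most $4\sigma_E\max\rho_t$.

From now on $\hbar=M=k_BT=1$ and $t\ge1$. The symbols $C$ and $C_0$ denote positive constants that do not depend on time.

**Theorem 1 (waveguide).** *For every $N$, mass ratio, coupling and detuning:*

*(i) $\max_x\rho_t\le Ct^{-1/6}$, so there is no localized fraction;*

*(ii) $\ell^2(t)\ge t/C$, so subdiffusion cannot persist;*

*(iii) if $\ell^2(t)\le C_0t$, then $\max_x\rho_t\le Ct^{-1/2}$, and this exponent is optimal.*

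Statement (i) does not follow from (ii). A cloud with a frozen core and a diffusing halo has a linearly growing mean-square size, and this is the picture given by a static medium with a mobility edge.

The mechanism is simple. If the whole mixture drifts with velocity $u$, the Li profile is displaced by $ut$. A profile that stayed sharp would therefore measure $u$ with a precision improving as $1/t$. But the Li atoms learn about $u$ only from the Cr atoms that reach them, and $\mathcal N$ thermal atoms determine $u$ only to within $\mathcal N^{-1/2}$. In a waveguide $\mathcal N\propto t$, which forces a width of order $\sqrt t$. In Methods we turn this argument into the inequality

$$
t\,\max_x\rho_t\le C\left[\sqrt{\mathcal F}+\frac{t\,\ell(t)}{R}\right],\qquad
\mathcal F=\begin{cases}R+t&\text{(waveguide)}\\ (R+\ln t)^2(R+t)&\text{(bulk)}\end{cases} \tag{2}
$$

for every $R\ge R_0=1+2r_0$. Here $\mathcal F$ counts the thermal modes that pass within a distance $R$ of the origin, and the second term accounts for Li atoms farther out. The constant $C$ is independent of $R$, of the detuning and of $r_0$. The bounds in (ii) and (iii) are therefore uniform in the zero-range limit.

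In the bulk, a growing cloud meets Cr atoms at a growing rate, and the same argument gives less. For a single impurity we close this gap using the stationarity of thermal equilibrium.

**Theorem 2 (bulk).** *For every mass ratio, coupling and detuning:*

*(i) Let $N=1$, and let $P(t)$ be the probability of finding the Li atom in a given bounded region. Then*

$$
\lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}P(t)\,dt=0 .
$$

*This holds for every initial density matrix on the Hilbert space defined in Methods, including states with local Li–Cr correlations.*

*(ii) For any $N$, $\ell^2(t)\ge t^{1/3}/C$. If $\ell^2(t)\le C_0t^\alpha$ with $\alpha<1$, then $\max_x\rho_t\le Ct^{-(1-\alpha)/4}$.*

Part (i) concerns the setting of the Lorentz-gas model: one atom in an infinite three-dimensional gas. Whatever weight lies in localized states at $M=\infty$, none remains localized at finite $M$. Part (ii) concerns the two signatures that appeared together in the experiment, and shows that they cannot both last.

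Several earlier ideas enter the argument. Narnhofer and Thirring introduced Galilei-invariant interactions that are smooth in the relative momentum, and used boosts to convert decay in space into decay in time [10]. Their mixing results concern the boost-invariant tracial state or states smeared over boosts. Here the gas has a definite temperature and rest frame, so the cost of a boost must be estimated, as in the Mermin–Wagner argument [11]. That estimate is a Cramér–Rao bound, and we use the freedom in purifying a state as is done in quantum metrology [12]. Diffusive lower bounds in one dimension are known for a classical tracer in an ideal gas [13] and for the Green–Kubo coefficients of spin chains [14].

The theorems do not contradict the data of Ref. [8]. With a linear Cr density $n_{\rm 1D}\approx500\ \mu\text{m}^{-1}$ and a thermal velocity $v_T\approx7\ \mu$m/ms, the counting argument suggests a minimal diffusivity of order $v_T/n_{\rm 1D}\sim10^{-3}\hbar/m$. This is far below the experimental resolution. We also do not explain the exponents measured within 30 ms. Three questions remain open: a Li gas of nonzero density throughout an infinite volume, partial localization in the bulk when $N>1$ and $\alpha\ge1$, and a rate in Theorem 2(i).

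In conclusion, in the closed Li–Cr model with the geometry of the experiment, both subdiffusion and the immobile fraction are transients at any finite mass ratio. For one impurity, localization is transient in the bulk as well. Light atoms may still be bound to heavy ones and travel with them, as proposed in Ref. [2], but they cannot remain in place.

## Methods

### Hilbert space and dynamics

The Cr modes $e_k(\mathbf r)$ have energies $\varepsilon_k\ge0$ and occupations $n_k=(e^{\varepsilon_k-\mu}+1)^{-1}=\sin^2\theta_k$. In the bulk they are plane waves. In the waveguide $k=(k_x,\nu)$, and $e_k$ is a plane wave times a transverse oscillator state; $\int dk$ then includes the sum over $\nu$. In both cases $|e_k(\mathbf r)|\le C$.

We use the Araki–Wyss purification of the infinite gas [15]. It is a Fock space $\mathfrak F$ with two sets of fermionic modes $b_k,h_k$, whose vacuum $\Omega$ represents the thermal state:

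$$
\psi(\mathbf r)=\int dk\,e_k(\mathbf r)\,\big(\cos\theta_k\,b_k+\sin\theta_k\,h_k^\dagger\big).
$$

The full space is $\mathcal H_{\rm Li}\otimes\mathfrak F$, where $\mathcal H_{\rm Li}$ contains $N$ particles of type $c$ or $d$. Operators of different species are taken to commute, which amounts to a Klein transformation. Time evolution is generated by

$$
L=L_0+W,\qquad L_0=H_{\rm Li}+L_b-L_h,
$$

with $L_b=\int dk\,\varepsilon_kb_k^\dagger b_k$ and $L_h=\int dk\,\varepsilon_kh_k^\dagger h_k$. The operator $H_{\rm Li}$ contains the kinetic energies, the radial traps and the detuning. It may also contain any bounded, translation-invariant pair potentials among the $c$ and $d$ particles.

We write $\Psi_t=e^{-iLt}\Psi$, $X(t)=e^{iLt}Xe^{-iLt}$ and $\langle X\rangle=\langle\Psi,X\Psi\rangle$. The quench state is $\Psi=\Psi_{\rm Li}\otimes\Omega$. A mixed Li state is purified with an inert tensor factor.

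### Bounds on the coupling

For a function $\phi(\mathbf r)$ whose values are operators on $\mathfrak F$, let $W[\phi]$ denote Eq. (1) with $\psi$ replaced by $\phi$.

**Lemma 1.** *(a) Let $\hat N$ count the $c$ and $d$ particles in a region containing all points within $r_0$ of the support of $\phi$. Then*

$$
|\langle\Phi,W[\phi]\Phi'\rangle|\le |g|\,\sup_{\mathbf r}\|\phi(\mathbf r)\|\;\|\hat N^{1/2}\Phi\|\,\|\hat N^{1/2}\Phi'\| .
$$

*(b) For any Schwartz function $\tilde w$ and square-integrable vector-valued functions $F,G$,*

$$
\Big|\int d^3r\,d^3\xi\,\tilde w(\boldsymbol\xi)\,\big\langle F(\mathbf r+\eta\boldsymbol\xi),\psi(\mathbf r)G(\mathbf r+\boldsymbol\xi)\big\rangle\Big|\le C_{\tilde w}\|F\|_2\|G\|_2 ,
$$

*where $C_{\tilde w}$ is a fixed Schwartz seminorm of $\tilde w$. In particular, $W$ is bounded.*

*Proof.* (a) At fixed $\boldsymbol\xi$, apply the Cauchy–Schwarz inequality in $\mathbf r$ to $\|d(\mathbf r+\eta\boldsymbol\xi)\Phi\|\,\|c(\mathbf r+\boldsymbol\xi)\Phi'\|$, and likewise to the conjugate term. Add the two bounds and use $\int w=1$.

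(b) We use wave packets, as in Ref. [10]. For a normalized function $f$ and a phase-space point $Z=(\mathbf X,\mathbf V)$, let $f_Z$ be $f$ translated by $\mathbf X$ and boosted to velocity $\mathbf V$, with the mass of the relevant species. Then $\int dZ\,|f_Z\rangle\langle f_Z|$ is a constant that depends only on that mass.

Fix a normalized Schwartz function $\varphi$, and set $\mathbf r_d=\mathbf r+\eta\boldsymbol\xi$ and $\mathbf r_c=\mathbf r+\boldsymbol\xi$. The function $\varphi(\mathbf r_d)\tilde w^*(\boldsymbol\xi)$ is Schwartz in $(\mathbf r_c,\mathbf r)$. It therefore has a Schmidt decomposition $\sum_j\lambda_ju_j(\mathbf r_c)v_j(\mathbf r)$, with $\sum_j\lambda_j$ bounded by a seminorm of $\tilde w$. Since $(m+M)\mathbf r_d=m\mathbf r_c+M\mathbf r$,

$$
\varphi_Z(\mathbf r_d)\,\tilde w^*(\boldsymbol\xi)=\sum_j\lambda_j\,u_{j,Z}(\mathbf r_c)\,v_{j,Z}(\mathbf r).
$$

Expand $F$ in the $\varphi_Z$. A fermion field smeared with $v_{j,Z}$ has norm one, so the integral is at most

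$$
C\sum_j\lambda_j\int dZ\,\Big\|\int\varphi_Z^*F\Big\|\,\Big\|\int u_{j,Z}^*G\Big\| .
$$

The Cauchy–Schwarz inequality in $Z$ gives the claim. Taking $F=d(\cdot)\Phi$ and $G=c(\cdot)\Phi'$ shows that $W$ is bounded. ∎

### Galilean identity

A gas drifting along $x$ with velocity $u$ is described on the same Fock space by replacing $\theta_k$ with its value at $k_x-u$. Call the resulting field $\psi_u$, and set $L_u=L_0+W[\psi_u]$. At $u=0$,

$$
\psi'(\mathbf r)\equiv\partial_u\psi_u(\mathbf r)=\int dk\,e_k(\mathbf r)\,\vartheta_k\big(\cos\theta_k\,h_k^\dagger-\sin\theta_k\,b_k\big),\qquad \vartheta_k=\tfrac12k_x\sqrt{n_k(1-n_k)} .
$$

The coefficients of $\psi_u$ are differentiable in $L^2(dk)$, uniformly in $\mathbf r$. By Lemma 1(a), $W[\psi_u]$ is then differentiable in norm, with derivative $W[\psi']$.

Let $e^{iuK}$ be the unitary that boosts all $c$ and $d$ particles by $u$ and shifts the labels of $b_k$ and $h_k$ by $u$. It leaves $\Omega$ invariant, so the quench state lies in the domain of $K$. Conjugation with this unitary turns $\psi_u$ into $e^{iux}\psi$, and it multiplies $c$ and $d$ by $e^{imux}$ and $e^{i(m+1)ux}$. These phases cancel in Eq. (1), and hence

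$$
e^{-iuK}L_u\,e^{iuK}=L+uP_x+\tfrac12u^2\mathcal M .
$$

Here $P_x$ is the total axial momentum and $\mathcal M$ is the total mass, with the $h$ modes counted negatively in both. These two operators commute with $L$ and with each other.

Let $O=N^{-1}\sum_i\chi(\mathbf r_i)$, where the sum runs over all $c$ and $d$ particles, $|\chi|\le1$, and $\chi$ is smooth with bounded gradient. Let $O'$ be the same observable built from $\partial_x\chi$. Both $K$ and $\mathcal M$ commute with $O$. Therefore

$$
\big\langle e^{iuK}\Psi,\;e^{iL_ut}Oe^{-iL_ut}\,e^{iuK}\Psi\big\rangle=\big\langle\Psi_t,\;e^{iuP_xt}Oe^{-iuP_xt}\,\Psi_t\big\rangle .
$$

Differentiating at $u=0$ with Duhamel's formula gives, for $\Psi$ in the domain of $K$,

$$
t\,\langle O'(t)\rangle=2\,\mathrm{Re}\,\langle iK\Psi,O(t)\Psi\rangle+i\int_0^tds\,\big\langle[\,W[\psi'](s),O(t)\,]\big\rangle . \tag{3}
$$

### Counting the modes that reach the cloud

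A direct estimate of the integral in Eq. (3) gives $Ct$, which yields no decay. We now show that its contribution from a bounded region is nearly a total derivative.

For a Hermitian trace-class operator $A$ on the Cr one-particle space, define

$$
B_A=\int dk\,dk'\,A_{kk'}\,b_k^\dagger h_{k'}^\dagger-\text{h.c.}
$$

This operator is bounded and commutes with $O$. We have $\|B_A\Omega\|=\|A\|_{\rm HS}$, the Hilbert–Schmidt norm. More generally, $\|B_A\Psi\|\le C_\Psi\|A\|_{\rm HS}$ for any $\Psi$ with a bounded number of $b$ and $h$ quanta. The anticommutation relations give

$$
[\psi(\mathbf r),B_A]=\int dk\,dk'\,e_k(\mathbf r)A_{kk'}\big(\cos\theta_k\,h_{k'}^\dagger-\sin\theta_k\,b_{k'}\big). \tag{4}
$$

The right side would equal $\psi'$ if $A$ were the multiplication operator $\vartheta$.

Set $A_s=e^{-i\varepsilon s}Ae^{i\varepsilon s}$, so that $B_{A_s}=e^{-iL_0s}B_Ae^{iL_0s}$. Then

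$$
\frac{d}{ds}\Big(e^{iLs}B_{A_s}e^{-iLs}\Big)=i\,e^{iLs}\,W\big[[\psi,B_{A_s}]\big]\,e^{-iLs}.
$$

We integrate from $0$ to $t$ and take the commutator with $O(t)$. The term at $s=t$ drops out, because $B_{A_t}$ commutes with $O$. With $\delta_s=\psi'-[\psi,B_{A_s}]$, Eq. (3) becomes

$$
t\,\langle O'(t)\rangle=2\,\mathrm{Re}\,\langle iK\Psi,O(t)\Psi\rangle-\langle[B_A,O(t)]\rangle+i\int_0^tds\,\big\langle[\,W[\delta_s](s),O(t)\,]\big\rangle . \tag{5}
$$

Let $\mathcal D_R$ be the region $|x|\le R$ in the waveguide, or $|\mathbf r|\le R$ in the bulk.

**Lemma 2.** *For $R,t_1\ge1$ there is a Hermitian trace-class $A$ with $\|A\|_{\rm HS}^2\le C\mathcal F(R,t_1)$ and the following property. For $0\le s\le t_1$, $\|\delta_s(\mathbf r)\|\le C/t_1$ in $\mathcal D_R$, and $\|\delta_s(\mathbf r)\|\le C$ everywhere. The constant depends only on the Cr gas.*

*Proof.* Let $f_k=e_k^*(\mathbf r)e^{i\varepsilon_ks}$. By Eq. (4),

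$$
\|\delta_s(\mathbf r)\|\le\|(A-\vartheta)f\cos\theta\|_2+\|(A-\vartheta)f\sin\theta\|_2 . \tag{6}
$$

We divide the modes into cells $I$. On each cell we find a finite-dimensional space $\mathcal P_I$ that approximates $f$ uniformly to within $C/t_1$, for all $\mathbf r\in\mathcal D_R$ and $s\le t_1$. We use the following fact: for real $|\zeta|\le\Lambda$ and $p\ge e^2\Lambda$, the Taylor polynomial of $e^{i\zeta}$ of order $p$ has error at most $\Lambda^{p+1}/(p+1)!\le e^{-p}$.

*Waveguide.* A cell is $j\le k_x<j+1$ at fixed $\nu$, with $j\in\mathbb Z$. On it, the phase of $f$ is a constant plus a quadratic polynomial in $k_x$ of modulus at most $\Lambda=R+(|j|+1)t_1$. Take $p=\lceil e^2\Lambda\rceil$, and let $\mathcal P_I$ be the polynomials of degree at most $2p$. Then $\dim\mathcal P_I\le C(|j|+1)\mathcal F$.

*Bulk.* A cell is $j\le|\mathbf k|<j+1$, with $j\ge0$. Expand $e^{-i\mathbf k\cdot\mathbf r}$ to order $p=\lceil e^2(j+1)R+\ln t_1\rceil$, and $e^{ik^2s/2}$ to order $p'=\lceil e^2(j+1)^2t_1\rceil$. The product lies in the span $\mathcal P_I$ of the functions $|\mathbf k|^qY_{ll'}(\hat{\mathbf k})$ with $l\le p$ and $q\le p+2p'$. Then $\dim\mathcal P_I\le(p+1)^2(p+2p'+1)\le C(j+1)^4\mathcal F$.

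In both cases, let $\Pi_I$ be the orthogonal projector onto the span of $\mathcal P_I\cos\theta$, $\mathcal P_I\sin\theta$, $\mathcal P_I\vartheta\cos\theta$ and $\mathcal P_I\vartheta\sin\theta$, as functions on $I$. Define

$$
A=\bigoplus_I\Pi_I\,\vartheta\,\Pi_I .
$$

The numbers $\vartheta_I=\sup_I|\vartheta|$ decay as a Gaussian in $j$, and exponentially in the transverse energy. Hence $A$ is trace class, and $\|A\|_{\rm HS}^2\le4\sum_I\vartheta_I^2\dim\mathcal P_I\le C\mathcal F$.

On the cell $I$, the operator $A-\vartheta$ has norm at most $2\vartheta_I$, and it annihilates $\mathcal P_I\cos\theta$ and $\mathcal P_I\sin\theta$. For $\mathbf r\in\mathcal D_R$, each term of Eq. (6) is thus at most $(C/t_1)\big(\sum_I\vartheta_I^2\,\mathrm{vol}\,I\big)^{1/2}$, and the sum converges. For general $\mathbf r$, use $|f|\le C$ instead. ∎

Now let $R\ge R_0$. Split $\delta_s$ into its parts inside and outside $\mathcal D_R$, and let $\hat N_R$ count the $c$ and $d$ particles outside $\mathcal D_{R/2}$. Take $\Psi$ in the domain of $K$ with a bounded number of quanta. By Lemma 1(a), the inner part contributes at most $C$ to Eq. (5). For $t\le t_1$ we obtain

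$$
\Big|\,t\,\langle O'(t)\rangle-i\int_0^tds\,\big\langle[\,W[\delta_s^{\rm out}](s),O(t)\,]\big\rangle\Big|\le C\sqrt{\mathcal F(R,t_1)}, \tag{7}
$$

where

$$
|\langle\Phi,W[\delta^{\rm out}_s]\Phi'\rangle|\le C\,\|\hat N_R^{1/2}\Phi\|\,\|\hat N_R^{1/2}\Phi'\| . \tag{8}
$$

To derive Eq. (2), set $t_1=t$. Chebyshev's inequality gives $\|\hat N_R^{1/2}\Psi_s\|^2\le4N\ell^2(t)/R^2$, and also $\hat N_R\le N$. The integral in Eq. (7) is therefore at most $Ct\,\ell(t)/R$.

Choose $\chi=\chi(x)$ increasing from 0 to 1, so that $\chi'$ is an arbitrary smooth, compactly supported probability density. The supremum of $\langle O'(t)\rangle=\int\chi'\rho_t$ over such $\chi$ is the essential supremum of $\rho_t$, which we denote by $\max\rho_t$. This proves Eq. (2). Its constant involves only $g$, $N$, $\|K\Psi\|$ and the Cr gas.

### Proof of Theorems 1 and 2(ii)

Any probability density satisfies $\langle x^2\rangle\ge1/(12\max\rho^2)$. Hence

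$$
\max\rho_t\ge\frac1{\sqrt{12}\,\ell(t)} . \tag{9}
$$

*Theorem 1(ii) and (iii).* Put $R=R_0t$ in Eq. (2). This gives $t\max\rho_t\le C(\sqrt t+\ell)$, which proves the bound in (iii). Equation (9) shows that its exponent is optimal. Combining the two inequalities, $y=\ell/\sqrt t$ obeys $1\le C(y+y^2)$, which is (ii).

*Theorem 1(i).* It suffices to prove $\ell(t)\le Ct^{3/2}$. The choice $R=R_0t^{5/3}$ in Eq. (2) then gives $t\max\rho_t\le Ct^{5/6}$.

We first bound the energy. Since $\varepsilon_k\sin\theta_k$ is square integrable, Lemma 1(a) gives $\|e^{i\lambda L_h}We^{-i\lambda L_h}-W\|\le C|\lambda|$. The operator $L_h$ commutes with $L_0$ and annihilates $\Psi$. Duhamel's formula then yields $\|(e^{i\lambda L_h}-1)\Psi_t\|\le C|\lambda|t$, so that $\|L_h\Psi_t\|\le Ct$. Because $\|L\Psi_t\|$ is conserved,

$$
\|(H_{\rm Li}+L_b)\Psi_t\|\le\|L\Psi\|+\|W\|+Ct .
$$

Now $L_b\ge0$, and all potential terms in $H_{\rm Li}$ are bounded below. The mean kinetic energy of the $c$ and $d$ particles is therefore at most $C(1+t)$.

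Next let $q(x)=e^{i\lambda x}-1$ with $|\lambda|\le1$, and let $Q=\sum_i|q(x_i)|^2$. Since $\big|\partial_x|q|^2\big|\le2|\lambda q|$, the kinetic energy contributes at most $C|\lambda|(1+t)^{1/2}\langle Q(t)\rangle^{1/2}$ to $d\langle Q(t)\rangle/dt$.

The commutator with $Q$ multiplies the kernel of $W$ by

$$
|q_c|^2-|q_d|^2=q_c^*\,(q_c-q_d)+q_d\,(q_c-q_d)^*,\qquad q_c-q_d=e^{i\lambda x_c}\big(1-e^{-i\lambda(1-\eta)\xi_x}\big),
$$

where $q_c=q(x_c)$ and $q_d=q(x_d)$. Each of the two terms has the form treated in Lemma 1(b), with $C_{\tilde w}\le C|\lambda|$ and with one of $F,G$ multiplied by $q$. Thus $W$ contributes at most $C|\lambda|\langle Q(t)\rangle^{1/2}$. Integrating,

$$
\langle Q(t)\rangle^{1/2}\le\langle Q\rangle^{1/2}+C|\lambda|(1+t)^{3/2}.
$$

Divide by $|\lambda|$, let $\lambda\to0$ and apply Fatou's lemma. This gives $\ell(t)\le Ct^{3/2}$.

*Theorem 2(ii).* If $\ell^2\le C_0t^\alpha$ with $0\le\alpha<1$, take $R=R_0t^{(1+\alpha)/4}$. Both terms in Eq. (2) are then at most $Ct^{(3+\alpha)/4}$, which proves the decay of $\max\rho_t$.

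For the lower bound, take $R=C_1\ell^2(t)$. Choose $C_1$ so large that $R\ge R_0$ and that the last term of Eq. (2) is at most $t/(2\sqrt{12}\,\ell)$. This is possible because $\ell(t)\ge\ell(0)>0$. Equation (9) then gives

$$
t\le C\,\ell\,(\ell^2+\ln t)\sqrt{\ell^2+t}\, .
$$

If $\ell^2\le t^{1/3}$, this reads $\sqrt t\le C(\ell^3+t^{1/6}\ln t)$. In either case $\ell^2\ge t^{1/3}/C$ for large $t$. For bounded $t$, use $\ell(t)\ge\ell(0)$. ∎

### Invariant weight and proof of Theorem 2(i)

Let $N=1$ in the bulk, so that $\hat N_R$ is a projector. Part of the probability may escape to infinity, and the integral in Eq. (7) then need not be small term by term. We need the following statement: after a long time average, an observable located near the origin has little weight on configurations in which the atom is far away.

**Lemma 3.** *Let $O=\chi(\mathbf r)$ with $\chi$ smooth and compactly supported, and let $\bar O_t=t^{-1}\int_0^tO(t')\,dt'$. For every unit vector $\Psi$,*

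$$
\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_s\ \|\hat N_R\,\bar O_t\,\Psi_s\|=0 .
$$

*Proof.* Subtract from $L$ the conserved operator $\mu(N_b-N_h+N_d)$. This does not change the evolution of functions of $\mathbf r$, and so it does not change the norm above. Let $\mathfrak M$ be the von Neumann algebra generated by $\psi$ and by all bounded operators on $\mathcal H_{\rm Li}$. The free dynamics is now the modular group, up to the sign of time, of the Gibbs weight

$$
\tau_0=\mathrm{Tr}(\varrho\;\cdot\;)\otimes\langle\Omega,\cdot\;\Omega\rangle,\qquad \varrho=e^{-(H_{\rm Li}-\mu N_d)} .
$$

We first construct the interacting Gibbs weight. Let $\mathfrak M^{\rm inv}$ be the subalgebra invariant under joint translations of Li and Cr; it contains $W$. Define

$$
E(X)=\int d^3a\;e^{i\mathbf P\cdot\mathbf a}Xe^{-i\mathbf P\cdot\mathbf a}.
$$

This is a normal faithful operator-valued weight from $\mathfrak M$ to $\mathfrak M^{\rm inv}$. It is semifinite because $E(f(\mathbf r))=\int f$ for $f\ge0$.

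Fix $f>0$ with $\int f=1$. The trace-class operator $\varrho^{1/2}f(\mathbf r)\varrho^{1/2}$, together with $\Omega$, defines a faithful normal positive functional on $\mathfrak M$. Let $\omega_0$ be its restriction to $\mathfrak M^{\rm inv}$. The translates of $\varrho^{1/2}f\varrho^{1/2}$ integrate to $\varrho$, so $\tau_0=\omega_0\circ E$.

We use two standard theorems.

- *Haagerup* [16]. For faithful normal positive functionals $\omega_0,\omega$ on $\mathfrak M^{\rm inv}$, the modular group of $\omega_0\circ E$ restricts to that of $\omega_0$. Moreover, the Connes cocycle of $\omega\circ E$ relative to $\omega_0\circ E$ equals that of $\omega$ relative to $\omega_0$.
- *Araki* [17]. For a bounded self-adjoint $W\in\mathfrak M^{\rm inv}$, there is a faithful normal positive functional $\omega$ whose cocycle relative to $\omega_0$ is the one generated by $W$.

Together they show that $\tau=\omega\circ E$ is a normal faithful semifinite weight whose modular group is the interacting dynamics. In particular, $\tau$ is stationary. Also $\tau(O^2)=\omega(1)\int\chi^2<\infty$.

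Hence $O$ defines a vector $\hat O$ in the GNS space of $\tau$, on which the dynamics acts as a strongly continuous unitary group. By the mean ergodic theorem, the vector of $\bar O_t$ converges to some $\hat O_\infty$. Therefore

$$
\lim_{t\to\infty}\tau(\bar O_t\hat N_R\bar O_t)=\|\hat N_R\hat O_\infty\|^2 .
$$

The right side vanishes as $R\to\infty$, since $\hat N_R$ decreases to zero.

Finally, the normal positive functionals dominated by a multiple of $\tau$ are norm dense among all normal positive functionals. This holds because every such functional is given by a vector in the GNS space, where right-bounded vectors are dense [18]. Given $\epsilon>0$, choose one that lies within $\epsilon$ of $\langle\Psi,\cdot\,\Psi\rangle$ and is at most $C_\epsilon\tau$. By stationarity of $\tau$, for all $s$,

$$
\|\hat N_R\bar O_t\Psi_s\|^2\le\epsilon\,\|O\|^2+C_\epsilon\,\tau(\bar O_t\hat N_R\bar O_t).
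$$

Let $t\to\infty$, then $R\to\infty$, then $\epsilon\to0$. ∎

We can now prove Theorem 2(i). The claim is preserved under mixtures and under norm limits of states. We may therefore assume that $\Psi$ lies in the domain of $K$ and has a bounded number of quanta.

Let $\chi$ be compactly supported. Integrate Eq. (7) over $0\le t\le t_1$, with the same operator $A$ throughout. We have

$$
\int_s^{t_1}O(t)\,dt=(t_1-s)\,e^{iLs}\,\bar O_{t_1-s}\,e^{-iLs}.
$$

Exchanging the two time integrals and using Eq. (8) gives

$$
\Big|\frac1{t_1^2}\int_0^{t_1}t\,\langle O'(t)\rangle\,dt\Big|\le\frac{C\sqrt{\mathcal F(R,t_1)}}{t_1}+\frac C{t_1}\int_0^{t_1}\|\hat N_R\bar O_{t_1-s}\Psi_s\|\,ds .
$$

At fixed $R$, the first term vanishes as $t_1\to\infty$. By Lemma 3, the upper limit of the second term vanishes as $R\to\infty$. The left side does not depend on $R$, so it tends to zero for every smooth, compactly supported $\chi$.

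Let $0\le f\le1$ be smooth, compactly supported and equal to one on the given region. The difference between $f$ and any of its translates along $x$ has the form $\partial_x\chi$ with such a $\chi$. The weighted averages $2t_1^{-2}\int_0^{t_1}t\,\langle\,\cdot\,\rangle\,dt$ of $f$ and of its translates therefore differ by terms that tend to zero.

Take $J$ translates with disjoint supports. Their sum is at most one, so the upper limit of each average is at most $1/J$. Since $J$ is arbitrary, $t_1^{-2}\int_0^{t_1}tP(t)\,dt\to0$. For every $\epsilon>0$,

$$
\frac1{t_1}\int_0^{t_1}P(t)\,dt\le\epsilon+\frac1{\epsilon\,t_1^2}\int_0^{t_1}tP(t)\,dt ,
$$

and the theorem follows. ∎
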